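\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\tA}{\widetilde A}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{On Enriques surfaces with non-normal canonical cover}
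\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Enriques surfaces in characteristic $2$ whose canonical
double cover is not normal. They are exactly the quasi-elliptic ones, and
they form eleven irreducible families of classical surfaces and ten of
supersingular surfaces. Three families of each kind consist of the
exceptional surfaces of Ekedahl and Shepherd-Barron. In every case we
describe the nef cone, the $(-2)$-curves and the genus $1$ fibrations.
We also prove that an Enriques surface has at most three quasi-elliptic
fibrations up to automorphism, and that this bound is attained.
\end{abstract}

\section{Introduction}

The canonical double cover $Z$ of an Enriques surface $X$ in characteristic
$2$ need not be normal. The failure is measured by an effective divisor $A$
on $X$, the \emph{conductrix}. Ekedahl and Shepherd-Barron \cite{ESB} call
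$X$ \emph{exceptional} if $H^1(\mathcal O_{2A})\ne0$; for a classical surface
this means that $X$ has a non-zero vector field. They prove that an
exceptional surface has one of three conductrices, recognize these from
genus $1$ fibrations, and describe the curves and fibrations in each case.
Here we drop the hypothesis that $X$ be exceptional and carry out the
classification whenever $A\neq0$. The results are Theorems \ref{A} to \ref{D}.

The \emph{type} of $X$ is the dual graph of $\Supp A$. A divisor on a chain
is written as its list of multiplicities. On a tree with one branch vertex
we follow \cite{ESB} and write the multiplicity at that vertex and then
those along each arm, read outwards. A fibre of type $\tD_n$ or $\tE_n$ is
called \emph{starred}, and a superscript $d$ marks a double fibre.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllcl}
type & $A$ & starred fibres & $m$ & $G$\\ \hline
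$A_1$ & $(1)$ & none & 6 & $W(K_{1,8})$\\
$A_2$ & $(1,1)$ & $\tD_4$ & 5 & $W(K_{4,4})$\\
$A_3$ & $(1,1,1)$ & $\tD_4+\tD_4$ or $\tD_4^d$ & 4 & $G_{16}$\\
$A_4$ & $(1,1,1,1)$ & $\tD_4+\tD_4^d$ & 3 & \\
$A_5$ & $(1,1,1,1,1)$ & $\tD_4^d+\tD_4^d$ & 2 & $1$\\
$D_4$ & $(1;1;1;1)$ & $\tD_6$ & 4 & $W(K_{2,2,2})$\\
$E_6$ & $(2;1;1,1;1,1)$ & $\tD_8$ or $\tD_6^d$ & 3 & $(\Z/2)^2*(\Z/2)^2$\\
$E_8$ & $(3;1;2,1;2,2,1,1)$ & $\tD_8^d$ & 2 & $1$\\ \hline
$T_{3,3,3}$ & $(2;1,1;1,1;1,1)$ & $\tE_7$ & 3 & $W(\tA_2)$\\
$T_{2,4,5}$ & $(3;1;2,2,1;2,2,1,1)$ & $\tE_8$ or $\tE_7^d$ & 2 & $\Z/2$\\
$T_{2,3,7}$ & $(5;2;3,2;4,4,3,3,2,1)$ & $\tE_8^d$ & 1 & $1$
\end{tabular}

\medskip Table 1. The last three rows are the exceptional surfaces.
\end{center}

\begin{theorem}\label{A}
Let $X$ be an Enriques surface in characteristic $2$.

(1) The following are equivalent: $Z$ is not normal; $X$ has a
quasi-elliptic fibration; $X$ is classical or supersingular and contains a
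$D_4$-configuration of $(-2)$-curves.

(2) If these conditions hold then $A$ is one of the eleven divisors in
Table 1, and the starred fibres of every quasi-elliptic fibration on $X$
are as shown in the same row. Where there are two entries, both occur on $X$.

(3) The normalization of $Z$ then has four singularities of type $A_1$ if
$X$ is classical, and one of type $D_4$ if $X$ is supersingular.
\end{theorem}

This is proved in Section \ref{conductrix}.

\begin{theorem}\label{B}
The classical surfaces of each type form a non-empty irreducible family with
$m$ moduli, where $m$ is given in Table 1. There is no supersingular surface
of type $A_5$. The supersingular surfaces of each other type form a
non-empty irreducible family with $m-1$ moduli.
\end{theorem}

The precise statement is Theorem \ref{moduli}.

We turn to curves and fibrations. As in \cite{ESB}, a $(-2)$-curve disjoint
from $A$ is called \emph{extraneous}. In Table 1, $W(\cdot)$ is the Coxeter
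group of a simply laced diagram and $K$ denotes a complete multipartite
graph. The group $G_{16}$ is generated by sixteen involutions in a
$4\times4$ array, subject only to the relations that two in the same row or
column commute.

\begin{theorem}\label{C}
Suppose that $A\ne0$. In (1) to (3) assume that the type is not $A_4$.

(1) There is an explicit Coxeter polyhedron $P\subset\Num(X)\otimes\mathbb R$
of finite volume, whose diagram depends only on the type. Some of its walls
generate the group $G$ of Table 1. The reflexions in extraneous curves
generate a subgroup $G_0$ of $G$. There is a set $\sG$ of representatives of
$G_0\backslash G$ such that an integral class is nef if and only if it lies
in $gP$ for some $g\in\sG$. Every $(-2)$-curve is a wall, and every genus $1$
fibration a cusp, of one of these $gP$.

(2) $G_0$ is generated by the reflexions in those roots of $G$ whose class
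modulo $2$ lies in a certain set $S$. This set has $0$, $1$, $2$, $3$ or $6$
elements, and $0$, $1$ or $3$ if $X$ is supersingular.

(3) The general member of each family has no extraneous curves. For any
surface without extraneous curves the image of $\Aut(X)$ in $O(\Num X)$ is
commensurable with $G$.

(4) If the type is $A_4$ then the quasi-elliptic fibrations are the vertices
of a $4$-valent tree, and every $(-2)$-curve outside $A$ lies in a starred
fibre of one of them.
\end{theorem}

Part (1) is Theorem \ref{nef}, (2) is Proposition \ref{classes}, (3) is
Corollary \ref{general} and (4) is Theorem \ref{tree}. So there are often
infinitely many quasi-elliptic fibrations. Nevertheless we have the following
bound.

\begin{theorem}\label{D}
An Enriques surface has at most three quasi-elliptic fibrations up to
automorphism. The number is $1$ for the types $A_4,A_5,E_8,T_{2,3,7}$, it is
$2$ for the types $A_3,E_6,T_{2,4,5}$, and it is $3$ for a general classical
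surface of type $A_1$.
\end{theorem}

This combines Theorem \ref{three} and Proposition \ref{sharp}.

\begin{remark}
The first version of \cite{ESB} has tables of the conductrices that a genus
$1$ fibration can carry; see \cite[\S3]{KKM}. So the divisors in Table 1 were
known as possibilities, although we derive them afresh. It was also known
that a quasi-elliptic fibration makes $Z$ non-normal. The converse is what
allows us to reach all these surfaces through the normal forms of Katsura and
Sch\"utt \cite{KS}. The exceptional families were found by Salomonsson
\cite{Sa}. Those of types $A_5$ and $E_8$, and six of our Coxeter diagrams,
appear in the classification of surfaces with finite automorphism group
\cite{KKM,KS}.

The use of rulings on the quotient of $X$ by its natural foliation comes from
the treatment of type $T_{3,3,3}$ in \cite{ESB}. Nef cones of other Enriques
surfaces are tiled by Coxeter polyhedra in \cite{MO,AD}. Counting fibrations
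modulo $2$ is the method of \cite{BP,BG}, made available in characteristic
$2$ by Brandhorst, Martin and Schnieders \cite{BMS}. We do not decide which
sets $S$ occur for each type, and we determine automorphism groups only up to
commensurability.
\end{remark}

We work over an algebraically closed field $k$ of characteristic $2$.
Classical and supersingular surfaces are together called \emph{unipotent}.
On the remaining Enriques surfaces $Z$ is smooth and every genus $1$ fibration
is elliptic \cite[\S5.7]{CD}, so from now on $X$ is unipotent.

\section{Preliminaries}

Put $L=\Num X\cong U\oplus E_8$. We use the following facts from \cite{CD}.
Genus $1$ fibrations $f:X\to\PP^1$ correspond to primitive nef isotropic
classes $F\in L$, a fibre having class $2F$. There are two double fibres if
$X$ is classical and one if $X$ is supersingular. If $f$ is quasi-elliptic
then its reducible fibres have type $\III$, $\tD_{4,6,8}$ or $\tE_{7,8}$.
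In that case we call $F$ a \emph{quasi-elliptic class} and write $R$ for the
curve of cusps.

\begin{proposition}[{\cite[\S2]{ESB}}]\label{known}
(1) There is a rank $1$ foliation $\sF\cong\omega_X(2A)$ on $X$ whose quotient
$\rho:X\to Y$ is a Frobenius twist of the normalization of $Z$.

(2) If $A\ne0$ then $\Supp A$ is a tree of $(-2)$-curves, $A^2=-2$, and
$D^2<0$ whenever $0<D\le A$. The surface $Y$ is then rational and $\Sing Y$
is $4A_1$ or $D_4$.

(3) Every genus $1$ fibration factors as $f=h\circ\rho$. Away from the double
fibres $Z$ is the Frobenius pull-back of $f$. Thus a curve that is not in a
double fibre lies in $A$ exactly when $f$ is non-smooth along it.
\end{proposition}

For an irreducible curve $C$ on $X$ with image $\bar C$, write
$\rho^*\bar C=e_CC$. By \cite{RS}, $e_C$ is $1$ if $C$ is tangent to $\sF$ and
$2$ otherwise, and $\rho^*K_Y\equiv-2A$. Hence
\begin{equation}\label{numbers}
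\bar C.\bar C'=\tfrac12e_Ce_{C'}\,C.C',\qquad K_Y.\bar C=-e_C\,A.C .
\end{equation}

\begin{lemma}\label{degree}
$A.F=0$ if $f$ is elliptic and $A.F=1$ if $f$ is quasi-elliptic. In the second
case $R.F=1$, the divisor $A-R$ is effective and vertical, and the general
fibre of $h$ is $\PP^1$.
\end{lemma}
\begin{proof}
A general fibre $\Psi$ of $h$ is integral and misses $\Sing Y$, and
$2p_a(\Psi)-2=K_Y.\Psi=-2A.F$. So $A.F\le1$. By Proposition \ref{known}(3),
$A$ is vertical if $f$ is elliptic and contains $R$ otherwise.
\end{proof}

\begin{lemma}\label{tangent}
A $(-2)$-curve $C$ with $A.C=0$ has $e_C=1$. If $A=0$ then $X$ contains no
$D_4$-configuration.
\end{lemma}
\begin{proof}
Since $\sF|_C$ has degree $0$, it maps to zero in $N_{C/X}$. So it maps
non-trivially to $T_C$, with at most two zeros. If $A=0$ this holds for every
$(-2)$-curve, and so there is a zero wherever another $(-2)$-curve crosses $C$
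transversely.
\end{proof}

\begin{lemma}\label{contract}
Suppose that $A\ne0$ and that $Y'$ is obtained from $Y$ by successively
contracting $(-1)$-curves in the smooth locus.

(1) An irreducible curve $D\subset Y'$ with $K_{Y'}.D<0$ and $D^2<0$ is a
$(-1)$-curve in the smooth locus.

(2) The Picard number of $Y'$ is at least $2$.
\end{lemma}
\begin{proof}
(1) The pull-back of $D$ to $X$ is an integral divisor of square $2D^2$. As
$L$ is even, $D^2$ is an integer. The strict transform of $D$ on the minimal
resolution is a $(-1)$-curve. If $D$ met $\Sing Y'$ we would have $-1<D^2<0$.

(2) Otherwise the minimal resolution is a rational surface with Picard number
$5$ and $K^2=5$. The class $K$ and the four exceptional curves span a
sublattice of finite index in a unimodular lattice. Its discriminant is
$5\cdot16$ or $5\cdot4$, which is not a square.
\end{proof}

A \emph{root} is a vector $r\in L$ with $r^2=-2$, and $s_r(x)=x+(x.r)r$. Let
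$W_X$ be generated by the reflexions in $(-2)$-curves. The \emph{roots of $X$}
are the $W_X$-translates of these curves. Let $\Gamma$ be generated by $W_X$
and the image of $\Aut X$; it lies in the group $O^+(L)$ of isometries that
preserve the positive cone.

\begin{proposition}\label{mod2}
(1) $\Gamma$ contains the kernel of $O^+(L)\to O(L/2L)$.

(2) Two genus $1$ fibrations are conjugate under $\Aut X$ if their classes in
$L/2L$ are conjugate under $\Gamma$.

(3) A root congruent modulo $2$ to a root of $X$ is a root of $X$.
\end{proposition}
\begin{proof}
(1) is \cite[Theorem 3.4]{BMS}, and the rest is a standard consequence.
The group $O^+(L)$ is transitive on primitive isotropic vectors $F$ in the
closed positive cone, and on roots $r$. The stabilizers of $F$ and of
$\{\pm r\}$ map onto the stabilizers $(\Z/2)^8\rtimes O_8^+(\mathbb F_2)$ and
$\Z/2\times Sp_8(\mathbb F_2)$ of their classes. So congruent vectors of either
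kind are, up to sign, conjugate under the kernel in (1). Finally, $\Gamma$
preserves the set of roots of $X$, and a $W_X$-orbit contains at most one nef
class.
\end{proof}

\begin{lemma}\label{eight}
If $\epsilon_1,\dots,\epsilon_8$ are orthogonal roots in $E_8$ then they span a
subspace of dimension $4$ in $E_8/2E_8$, and $\frac12\sum\epsilon_i\in E_8$.
\end{lemma}
\begin{proof}
Their span has index $16$. It contains $2E_8$, since any $x\in E_8$ is
$\frac12\sum c_i\epsilon_i$ with $c_i\in\Z$. As $x^2\in\Z$, the sum $\sum c_i$
is even. So $\frac12\sum\epsilon_i$ lies in the dual lattice, which is $E_8$.
\end{proof}

\section{Quasi-elliptic fibrations and the conductrix}\label{conductrix}

For the rest of the paper we assume that $A\ne0$.

\begin{theorem}\label{exists}
$X$ has a quasi-elliptic fibration.
\end{theorem}
\begin{proof}
Run the minimal model programme \cite{Ta} on the rational surface $Y$. By
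Lemma \ref{contract} it only contracts $(-1)$-curves in the smooth locus, and it
ends with a fibration over a curve. So $Y$ has a fibration whose fibre $\Psi$
satisfies $K_Y.\Psi<0$. Then $\rho^*\Psi$ is nef and isotropic, and
$A.\rho^*\Psi>0$. Apply Lemma \ref{degree}.
\end{proof}

Now let $f=h\circ\rho$ be any quasi-elliptic fibration.

\begin{lemma}\label{conic}
$h$ factors as $Y\xrightarrow{\pi}Y_0\xrightarrow{h_0}\PP^1$, where $\pi$ is a
sequence of eight blow-ups at smooth points. Each fibre of $h_0$ is either a
copy of $\PP^1$ in the smooth locus or a double curve $2\Theta$ with
$K_{Y_0}.\Theta=-1$. The curve $\Theta$ is smooth outside $\Sing Y_0$. There are
two double fibres if $\Sing Y=4A_1$ and one if $\Sing Y=D_4$.
\end{lemma}
\begin{proof}
$K_Y$ has degree $-2$ on the fibres. So by Lemma \ref{contract} we can contract
vertical curves until all fibres are irreducible. This takes the Picard number
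from $10$ to $2$. A fibre $n\Theta$ has $nK_{Y_0}.\Theta=-2$. If $n=1$ then
$\Theta$ is an integral Cartier divisor of arithmetic genus $0$, so both
$\Theta$ and $Y_0$ are smooth along it. If $n=2$ then the strict transform of
$\Theta$ on the minimal resolution is a $(-1)$-curve. Since $\Theta^2=0$, it
meets the exceptional curves. In the case $4A_1$, if it meets them with
multiplicities $n_i$, then $0=-1+\frac12\sum n_i^2$. So $\Theta$ contains
exactly two singular points.
\end{proof}

Let $\Phi=\sum m_CC$ be the Kodaira--N\'eron cycle of a reducible fibre of $f$.
By Lemma \ref{degree}, $A.\Phi$ is $2$ for a simple fibre and $1$ for a double
fibre. For type $\III$ put $\chi(C)=1$ on both components. For a starred fibre
let $\chi(C)=\pm1$ take opposite values on adjacent components and the value
$1$ on the components with $m_C=1$. In all six cases this is possible, and
$\sum m_C\chi(C)=2$.

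\begin{proposition}\label{signs}
(1) A fibre of $f$ is double if and only if the corresponding fibre of $h_0$ is.

(2) Every component $C$ of a reducible fibre has $A.C=\chi(C)$, except that in
a double fibre there is one component $C_0$, with $m_{C_0}=1$, for which
$A.C_0=0$.
\end{proposition}
\begin{proof}
Let $C,C'$ be distinct components of a reducible fibre. By Lemma \ref{conic},
$\bar C.\bar C'$ is $0$ or $1$. So (\ref{numbers}) gives
$\{e_C,e_{C'}\}=\{1,2\}$ if $C.C'=1$, and $e_C=e_{C'}=1$ if $C.C'=2$. If $\bar C$
is a smooth rational curve in the smooth locus, adjunction reads
$e_C^2+e_CA.C=2$. Then $A.C=1$ if $e_C=1$ and $A.C=-1$ if $e_C=2$.

Suppose that the fibre of $h_0$ is reduced. If the fibre of $f$ is reducible,
the previous paragraph applies to all its components. So $A.C=\pm\chi(C)$ with
a constant sign, and $A.\Phi=\pm2$. Hence the sign is positive and the fibre is
simple. An irreducible double fibre $2C$ is also impossible, since the curve $C$
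of arithmetic genus $1$ would map birationally to $\bar C\cong\PP^1$.

Suppose that the fibre of $h_0$ is $2\Theta$. Then that of $f$ is double, with
$\Phi=\rho^*\pi^*\Theta$. If it is reducible let $\bar C_0$ be the strict
transform of $\Theta$, and let $b$ be the number of blow-ups centred on
$\Theta$ and its strict transforms. Then $\bar C_0^2=-b$ and
$K_Y.\bar C_0=b-1$. By (\ref{numbers}), $b=e_{C_0}^2$ and
$b-1=-e_{C_0}A.C_0$. So $b=e_{C_0}=m_{C_0}=1$ and $A.C_0=0$. The first paragraph
now gives $A.C=\chi(C)$ for the other components.
\end{proof}

Write $A=R+\sum A_\Phi$, with $A_\Phi$ supported on the fibre $\Phi$. By
Proposition \ref{known}(2), $A_\Phi\not\ge\Phi$.

\begin{proposition}\label{local}
If $\Phi$ is not starred then $A_\Phi=0$. Otherwise $R+A_\Phi$ is as follows,
with $R$ underlined.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
 & simple & double\\ \hline
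$\tD_4$ & $(\underline1,1)$ & $(\underline1,1,1)$\\
$\tD_6$ & $(1;\underline1;1;1)$ & $(2;1;1,\underline1;1,1)$\\
$\tD_8$ & $(2;\underline1;1,1;1,1)$ & $(3;1;2,\underline1;2,2,1,1)$\\
$\tE_7$ & $(2;1,\underline1;1,1;1,1)$ & $(3;1;2,2,1;2,2,1,\underline1)$\\
$\tE_8$ & $(3;1;2,2,\underline1;2,2,1,1)$ & $(5;2;3,2;4,4,3,3,2,\underline1)$
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
The irreducible case is clear. If $\Phi=C+C'$ has type $\III$ we may write
$A_\Phi=aC$, and then $2a\le A.C'\le1$.

Let $\Phi$ be starred. Once the position of $R$ is known, Proposition
\ref{signs} gives all the numbers $A_\Phi.C$. These determine $A_\Phi$ modulo
$\Z\Phi$, and so determine it completely. The displayed divisors have the
required intersection numbers. In the double case $R$ meets $C_0$ for
$\tD_4,\tD_8,\tE_8$, the other end curve at the same fork for $\tD_6$, and the
opposite end curve for $\tE_7$. It remains to show that the position of $R$ is
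forced.

In a double fibre $R$ meets one component, of multiplicity $1$. The components
of multiplicity $1$ represent distinct elements of the discriminant group of
the fibre. So, for given $C_0$, at most one position of $R$ gives an integral
solution $A_\Phi$.

In a simple fibre, Proposition \ref{known}(3) shows that $A$ contains exactly
the multiple components. The curve $R$ avoids the smooth locus of $f$, so it
meets just one component, of multiplicity $2$. Let $E$ be a component of
multiplicity $1$ and $C_1$ its neighbour. From $A.E=1$ we get $\mult_AC_1=1$.
From $A.C_1=-1$ we see that $C_1$ meets exactly one other component of $A$,
whose multiplicity in $A$ is $1$. Except for $\tD_4$ this is the next multiple
component of $\Phi$, so $R.C_1=0$. This leaves one position for $R$ unless
$\Phi$ has type $\tD_8$. In that case let $C_1,\dots,C_5$ be the chain of double
components. The equations $A.C_2=A.C_4=1$ give $R.C_2=2-\mult_AC_3=R.C_4$. So
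both vanish and $R$ meets $C_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The ranks of the reducible fibres add up to $8$, by Lemma \ref{conic}. So there
is at most one starred fibre, unless there are two of type $\tD_4$. Theorem
\ref{exists} and Proposition \ref{local} now give the first three columns of
Table 1.

Consider the configuration formed by $R$, the starred fibres, and one component
meeting $R$ from each fibre of type $\III$. It always contains a $D_4$. With
Lemmas \ref{degree} and \ref{tangent} this proves (1). If the starred fibres are
exactly $\tD_4^d$, $\tD_6^d$ or $\tE_7^d$, the configuration contains a cycle
$\Phi'$ of type $\tD_4$, $\tD_8$ or $\tE_8$, respectively, with $A.\Phi'=2$. If
they are $\tD_4+\tD_4$, $\tD_8$ or $\tE_8$, it contains one of type $\tD_4$,
$\tD_6$ or $\tE_7$ with $A.\Phi'=1$. By Lemma \ref{degree} these cycles are
fibres, respectively half-fibres, of quasi-elliptic fibrations. This completes
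(2). Part (3) follows from Lemma \ref{conic} and Proposition \ref{signs}(1).
\end{proof}

\section{Equations and moduli}

Let $a=(a_0,a_1,a_2)\in\mathbb A^6$, where $a_i\in k[t]$ has degree at most $i$.
When speaking of zeros and divisibility we regard $a_i$ as a binary form of
degree $i$. Put
$$\phi_a(x,y)=y^2+t^{2e}a_1y+tx^4+t^{2e+1}a_0x^2+t^{3e}a_2x,$$
with $e=1$ in the classical case and $e=2$ in the supersingular case.

We use the following results of \cite{KS}. The quasi-elliptic fibrations on
Enriques surfaces are exactly the minimal models over the $t$-line of
\begin{equation}\label{form}
\phi_a(x,y)=t^3c^4,\qquad (a_1,a_2)\ne(0,0),
\end{equation}
where $c=1+t$ if $e=1$ and $c=1$ if $e=2$. The double fibres lie over $0$ and
$\infty$, respectively over $0$, and $R$ is the curve $x=\infty$. The reducible
fibres lie over the zeros of the form
$$\Delta=ta_1^6+t^2a_0^2a_1^4+a_2^4$$
of degree $8$. If $a_1\ne0$ there is a starred fibre exactly when $a_1$ divides
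$a_2$. It lies over the zero of $a_1$ and has type $\tD_4$, $\tD_6$ or $\tE_7$
when $\Delta$ vanishes there to order $4$, $6$ or $7$. If $a_1=0$, two distinct
zeros of $a_2$ give two fibres of type $\tD_4$, while a double zero gives
$\tD_8$ if $a_0\ne0$ and $\tE_8$ if $a_0=0$.

For $e=1$ the substitution $(t,x,y)\mapsto(1/t,x/t^2,y/t^5)$ preserves the shape
of (\ref{form}) and exchanges the double fibres.

\begin{lemma}\label{rigid}
Let $c,c'$ have degree at most $1$. Suppose that $\phi_a=t^3c^4$ and
$\phi_{a'}=t^3c'^4$ both define the generic fibre of $f$ over $k(t)$. Then
$(a_0',a_1',a_2',c')=(u^2a_0,u^2a_1,u^3a_2,uc)$ for some $u\in k^*$.
\end{lemma}
\begin{proof}
On the generic fibre, $1,x$ is a basis of $H^0(R)$ and $1,x,x^2,y$ is a basis of
$H^0(2R)$. So $x'=ux+b$ and $y'=vy+wx^2+px+d$ with coefficients in $k(t)$, and
this substitution turns the second equation into $v^2$ times the first. Since
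$t$ is not a square, the coefficient of $x^4$ gives $w=0$ and $v=u^2$. That of
$x^2$ then gives $p=0$ and $a_0'=u^2a_0$. The others give
$$a_1'=u^2a_1,\qquad a_2'=u^3a_2,\qquad \phi_{a'}(b,d)=t^3(c'+uc)^4.$$
For reasons of degree $u$ is constant.

At $t=0$ the order of $\phi_{a'}(0,d)$ is even or at least $4e$, and the order of
$\phi_{a'}(b,0)$ is congruent to $1$ modulo $4$ or at least $4e$. So their sum
cannot have an order below $4e$ that is congruent to $3$ modulo $4$. For $e=2$
this gives $c'+uc=0$. For $e=1$ it shows that the linear form $c'+uc$ vanishes at
$0$, and by symmetry at $\infty$.
\end{proof}

For $e=2$ the substitutions $(t,x,y)\mapsto(\lambda^2t,\lambda x,\lambda^3y)$
define an action of $\mathbb G_m$ on the coefficients $a$, with positive weights.

\begin{lemma}\label{finite}
A given fibration arises in (\ref{form}) from at most two values of $a$ if $e=1$,
and from finitely many $\mathbb G_m$-orbits if $e=2$.
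\end{lemma}
\begin{proof}
For $e=1$ the coordinate $t$ is unique up to $t\mapsto\lambda t^{\pm1}$. Replacing
$t$ by $\lambda t$ and rescaling $x$ replaces $c$ by a multiple of $1+\lambda t$.
Lemma \ref{rigid} then forces $\lambda=1$ and $u=1$.

For $e=2$ the coordinate $s=1/t$ is unique up to affine transformations. In view
of the $\mathbb G_m$-action and Lemma \ref{rigid}, it suffices to show that only
finitely many translates of $s$ admit an equation with $c=1$. In terms of $s$ the
equation is
$$y^2+\tilde a_1y+sx^4+a_0sx^2+\tilde a_2x=s^7,\qquad
\tilde a_1=\alpha s+\cdots,\quad\tilde a_2=\beta s^2+\cdots.$$
Replace $s$ by $s+\mu$. A substitution $y\mapsto y+\sqrt\mu\,x^2+px$ with $p\in k$
restores the shape of the left side, with $a_0$ replaced by
$a_0'=a_0+\alpha\sqrt\mu$. Now translate $x$ by $\sqrt\mu\,s+b_0$ and $y$ by
$\sqrt\mu\,s^3+d_2s^2+d_1s+d_0$, where $d_2^2=\mu^3+\alpha\sqrt\mu$. This removes
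$s^6,s^5,s^4$ from the right side. Removing $s^2,s,1$ requires three equations
whose terms of highest degree are $d_1^2,b_0^4,d_0^2$. They have no common zero at
infinity, so they are soluble. The right side becomes $s^7+\gamma s^3$, with
$$\gamma=\mu^4+\alpha d_2+\tilde a_1(\mu)\sqrt\mu+a_0'\mu+\beta\sqrt\mu .$$
This corresponds to $c=1+\gamma^{1/4}t$, so Lemma \ref{rigid} requires $\gamma=0$.
But $\gamma$ is a monic polynomial of degree $16$ in $\mu^{1/4}$.
\end{proof}

\begin{theorem}\label{moduli}
Fix $e$ and a type $T$, with $T\ne A_5$ if $e=2$. There is an irreducible locally
closed subset $M$ of $\mathbb A^6$, of dimension $m$, such that the surfaces of
type $T$ are exactly those defined by (\ref{form}) with $a\in M$. Each surface
arises from finitely many $a$ if $e=1$, and from finitely many
$\mathbb G_m$-orbits if $e=2$. For general $a\in M$, no quasi-elliptic fibration
on the surface has a double fibre of type $\III$.
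\end{theorem}
\begin{proof}
Having no starred fibre is a non-empty open condition. Suppose next that
$a_1=\alpha\tau$ and $a_2=a_1(b_0+b_1\tau)$, where $\tau=t+t_1$ and $\alpha\ne0$.
Then
$$\Delta/a_1^4=(a_0t_1+b_0^2)^2+(\alpha^2t_1+a_0^2)\tau^2+\alpha^2\tau^3+b_1^4\tau^4 .$$
The vanishing of the first coefficient determines $b_0$, and that of the second
determines $a_0$. So for fixed $t_1$ the loci of $\tD_4$, $\tD_6$, $\tE_7$ are
irreducible of dimension $4$, $3$, $2$. They stay irreducible when $t_1$ varies.
The same holds near $t_1=\infty$, by the symmetry of $\Delta$. For $a_1=0$ and
fixed zeros of $a_2$, the loci of $\tD_4+\tD_4$, $\tD_8$, $\tE_8$ are irreducible
of dimension $2$, $2$, $1$.

A double starred fibre may be placed at $0$, and a second one, which requires
$e=1$, at $\infty$. Each simple starred fibre moves and adds $1$ to the dimension.
So each entry in the third column of Table 1 gives an irreducible set, of the
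dimension $m$ shown in its row. By Theorem \ref{A}(2) any entry in the row can
serve for $M$.

The finiteness statements follow from Lemma \ref{finite} and Theorem \ref{three},
whose proof does not use this section. A fibre of type $\III$ at $0$ requires
$a_1\ne0$ and $a_2(0)=0$. On each of the above sets that has no starred fibre at
$0$ and has $a_1\neq0$, this is a proper closed condition, since $b_1$ is
unconstrained. The same holds at $\infty$. The last statement follows by comparing
dimensions.
\end{proof}

Type $A_5$ needs two double fibres, so Theorem \ref{B} follows.

\begin{remark}
We have not used the dimension counts of \cite{KS}. For classical surfaces with a
simple fibre of type $\tD_8$ we find three moduli, whereas
\cite[Theorem 1.2]{KS}, as stated, gives two.
\end{remark}

\section{From conductrix to configuration}

In this section the type is not $A_4$.

\begin{definition}
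A \emph{frame} consists of the components of $A$ and a set of disjoint
$(-2)$-curves, its \emph{leaves}. Each leaf meets $A$ once, and they are attached
as in Table 2. For type $A_1$ a frame also includes a quasi-elliptic class $F$
orthogonal to the leaves.
\end{definition}

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
type & leaves & quasi-elliptic cusps & elliptic cusps\\ \hline
$A_1$ & 8 & $8\tA_1$ & $\tD_4+\tD_4$\\
$A_2$ & 4 at each end & $\tD_4+4\tA_1$ & $\tD_4+\tD_4,\ \tD_5+\tA_3$\\
$A_3$ & 4 at each end & $\tD_4+\tD_4,\ \tD_4+4\tA_1$ & $\tD_6+2\tA_1$\\
$A_5$ & 3 at each end & $\tD_4+\tD_4$ & $\tD_8$\\
$D_4$ & 2 at each end & $\tD_6+2\tA_1$ & $\tD_5+\tA_3,\ \tE_6+\tA_2$\\
$E_6$ & 2 at the end of each long arm & $\tD_8,\ \tD_6+2\tA_1$ & $\tE_7+\tA_1$\\
$E_8$ & 2 at the end of the longest arm & $\tD_8$ & $\tE_8$\\
$T_{3,3,3}$ & 1 at each end & $\tE_7+\tA_1$ & $\tE_6+\tA_2$\\
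$T_{2,4,5}$ & 1 at the end of the longest arm & $\tE_8,\ \tE_7+\tA_1$ & none\\
$T_{2,3,7}$ & none & $\tE_8$ & none
\end{tabular}

\medskip Table 2.
\end{center}

Frames exist. The configuration in the proof of Theorem \ref{A} is one, provided
that for type $A_3$ we start from a fibration with fibres $\tD_4+\tD_4$.

To a frame we attach \emph{virtual roots}, all orthogonal to the components of
$A$. There are none for the types $A_5$, $E_8$ and $T_{2,3,7}$.

\emph{Types $A_2,D_4,E_6,T_{3,3,3},T_{2,4,5}$.} Let $E$ be a leaf, attached to the
component $R$. Deleting $R$ and its leaves from the frame leaves an affine diagram.
By Lemma \ref{degree} this defines a quasi-elliptic class $F_R$ with curve of cusps
$R$. Put $E^*=F_R-E$. Then $E^*.E=2$, and $E^*$ is orthogonal to the rest of the
frame. For leaves $E\ne E'$ attached to $R$ and $R'$ we have
$E^*.E'^*=F_R.F_{R'}$. This is $0$ if $R=R'$. Otherwise it is $2$ for type $E_6$ and
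$1$ for the other types.

\emph{Type $A_1$.} Put $E_i^*=F-E_i$ for each leaf $E_i$. These are orthogonal roots
in $\langle F,A\rangle^\perp\cong E_8$. By Lemma \ref{eight} there is a further root
$$r_0=2F+A-\tfrac12\textstyle\sum E_i^*\in L,$$
which we also count as virtual. It has $r_0.E_i=0$ and $r_0.E_i^*=r_0.F=1$.

\emph{Type $A_3$.} Let $A=C_1+C_2+C_3$, with leaves $E_i$ on $C_1$ and $E_j'$ on
$C_3$. The cycles $2C_1+\sum E_i$ and $2C_3+\sum E_j'$ are simple fibres of one
fibration, of class $2F$. The virtual roots are $r_{ij}=2F+C_2-E_i-E_j'$. The root
$r_{ij}$ has product $2$ with $E_i$, with $E_j'$, and with each $r_{kl}$ for which
$k\ne i$ and $l\ne j$. It is orthogonal to the other leaves and virtual roots. Note
that $r_{ij}+E_i$ and $r_{ij}+E_j'$ are quasi-elliptic classes, represented by
half-fibres of type $\tD_4$ in the frame.

The \emph{walls} of a frame are its curves and its virtual roots. Put
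$$P=\{x\in L\otimes\mathbb R: x.w\ge0\text{ for every wall }w\}.$$
Let $H$ be the sum of the Kodaira--N\'eron cycles on all the affine diagrams formed
by curves of the frame, plus $F$ for type $A_1$. Then $H$ is nef and lies in $P$.
Since every leaf lies in such a diagram, $H.r>0$ for every virtual root $r$.

\begin{lemma}\label{volume}
$P$ lies in the closed positive cone. Its cusps are as in Table 2, and the
reflexions in the virtual roots generate the group $G$ of Table 1.
\end{lemma}
\begin{proof}
The walls span $L\otimes\mathbb Q$, their diagram is connected, and distinct walls
have product $0$, $1$ or $2$. Vinberg's criterion \cite{Vi} says that $P$ then has
finite volume if every connected affine subdiagram is a component of a disjoint
union of affine diagrams of total rank $8$. These unions correspond to the cusps.

A virtual root is joined to a curve of the frame only by a double edge. So a
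connected affine subdiagram is a pair formed by a leaf and a virtual root, or lies
in the frame, or consists of virtual roots. Those in the frame, which is a tree, are
read off from its branch vertices. Those made of virtual roots are the stars $\tD_4$
in $K_{1,8}$, the stars $\tD_4$ and squares in $K_{4,4}$, the triangles and squares
in $K_{2,2,2}$, the triangle for type $T_{3,3,3}$, and the double edges for types
$A_3$ and $E_6$. In each case the walls orthogonal to the subdiagram complete it to
one of the diagrams in Table 2. For example, for type $A_1$ the star formed by $A$
and four leaves is completed by the star formed by $r_0$ and the $E_i^*$ of the other
four leaves. For type $A_3$ the pair $\{r_{11},r_{22}\}$ is completed by
$\{r_{12},r_{21}\}$ and the $\tD_6$ formed by $A,E_3,E_4,E_3',E_4'$.

Since $H\in P$, the cone $P$ lies in the positive half. The group generated by the
reflexions in a subset of the walls is the Coxeter group of the corresponding
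subdiagram.
\end{proof}

\begin{lemma}\label{cross}
Let $r$ be a virtual root of a frame $\Sigma$. Then either $r$ is the class of a
$(-2)$-curve or $s_r\Sigma$ is a frame. In the first case, if $r\ne r_0$, the curve
lies in a double fibre of type $\III$ of a quasi-elliptic fibration.
\end{lemma}
\begin{proof}
Suppose that $r\ne r_0$. The only members of $\Sigma$ moved by $s_r$ are the leaves
$E$ with $E.r=2$. For such a leaf, $F'=E+r$ is a quasi-elliptic class. By Proposition
\ref{local}, any starred fibre of $F'$ contains a component of $A$, and so is the
affine diagram used to define $F'$. So $E$ lies in a fibre of type $\III$. The other
component has class $F'-E=r$ if the fibre is double, and $2F'-E=s_rE$ if it is simple.

The reflexion in $r_0$ fixes the curves of $\Sigma$ and sends $F$ to $F'=F+r_0$. We
have $F'^2=0$ and $F'.F=F'.A=1$, so it is enough to show that $F'$ is nef unless $r_0$
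is a curve. By Riemann--Roch $F'$ is effective. Suppose that $F'.D<0$ for a
$(-2)$-curve $D$. The vertical $(-2)$-curves for $F$ are among the classes
$E_i,F-E_i,2F-E_i$, on which $F'$ is non-negative. So $D.F=1$, and $F'-D$ is orthogonal
to $F$. Then
$$0\ge(F'-D)^2=-2-2F'.D\ge0 .$$
Hence $F'-D=nF$ and $-1=F'.D=n-2$. So $D=r_0$.
\end{proof}

Fix a frame $\Sigma$, and let $\sG$ be the set of $g\in G$ for which $g\Sigma$ is a
frame. The walls of $g\Sigma$ are then the images under $g$ of those of $\Sigma$.

\begin{theorem}\label{nef}
(1) Every $(-2)$-curve is a wall of $g\Sigma$ for some $g\in\sG$. In particular
$G_0\subset G$.

(2) An integral class is nef if and only if it lies in $gP$ for some $g\in\sG$.

(3) $\sG$ is the set of $g\in G$ such that every extraneous curve is non-negative on
$gP$. It is a set of representatives of $G_0\backslash G$.
\end{theorem}
\begin{proof}
Let $x$ be a nef integral class or a $(-2)$-curve. Choose $g\in\sG$ to minimize the
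non-negative integer $x.gH$. If $r$ is a wall of $g\Sigma$ that is not a curve, then
$s_rg\in\sG$ by Lemma \ref{cross}, and
$$0\le x.s_rgH-x.gH=(r.gH)(x.r).$$
So $x.r\ge0$. The other walls are curves. Hence either $x$ is a wall of $g\Sigma$ or
$x\in gP$. By Lemma \ref{volume} the latter is impossible when $x^2<0$. This proves (1)
and one half of (2).

By (1), an extraneous curve $D$ is a root of $G$. For $g\in\sG$ it is therefore a
combination of the virtual roots of $g\Sigma$ with coefficients of one sign. The sign is
positive because $D.gH\ge0$. So $D$ is non-negative on $gP$.

Conversely, let $g\in G$ be such that all extraneous curves are non-negative on $gP$. The
components of $A$ are fixed by $G$, so they are non-negative on $gP$ as well. Any other
$(-2)$-curve is $g'E$ for a leaf $E$ of $\Sigma$ and some $g'\in G$. Since $E$ has
non-negative product with the simple roots of $G$, the difference $g^{-1}g'E-E$ is a
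non-negative combination of them. So $g'E$ is non-negative on $gP$. Thus $gP$ consists of
nef classes, which completes (2). An integral interior point of $gP$ lies in $g''P$ for
some $g''\in\sG$, and so $g=g''\in\sG$.

Finally, an integral interior point of any $gP$ can be made non-negative on all extraneous
curves by successive reflexions in them, each of which lowers its degree with respect to an
ample class. So every coset meets $\sG$. It does so only once because $G_0\subset W_X$.
\end{proof}

\begin{corollary}\label{general}
$X$ has an extraneous curve if and only if some quasi-elliptic fibration on $X$ has a
double fibre of type $\III$. The general surface in each family has none. If there is none,
the image of $\Aut X$ in $O(L)$ is commensurable with $G$.
\end{corollary}
\begin{proof}
The component $C_0$ of such a fibre is extraneous. Conversely, an extraneous curve is a
virtual root of some frame. Lemma \ref{cross} gives the required fibre unless this root is
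$r_0$ and $E_1^*$ is not a curve. In that case reflect the frame in $E_1^*$, and then in
$r_0+E_1^*$. The latter root is not a curve, since its product with $r_0$ is $-1$. The two
reflexions take $E_1^*$ to $r_0$, so Lemma \ref{cross} applies to the new frame. The second
statement now follows from Theorem \ref{moduli}.

If $G_0=1$ then $G$ acts on the nef cone with a fundamental domain of finite volume. So it
has finite index in the stabilizer of that cone in $O^+(L)$. So does the image of $\Aut X$,
by Proposition \ref{mod2}(1).
\end{proof}

\section{Surfaces of type $A_4$}

Let $A=C_1+C_2+C_3+C_4$ and let $F$ be a quasi-elliptic class. By Proposition \ref{local}
we can number the chain so that the curve of cusps is $C_2$ and
$$2F=2C_1+E_1+E_2+E_3+E_4,\qquad F=C_3+2C_4+E_1'+E_2'+E_3' .$$
The four cycles $F_l=C_2+2C_1+\sum_{i\ne l}E_i$ have $A.F_l=1$, so they are quasi-elliptic
classes. Call them the \emph{neighbours} of $F$. The simple starred fibre of $F_l$ contains
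$C_4,E_1',E_2',E_3'$, so $F$ is in turn a neighbour of $F_l$. This makes the set of
quasi-elliptic fibrations into a $4$-valent graph.

\begin{theorem}\label{tree}
This graph is a tree. Every $(-2)$-curve on $X$ is one of the eleven curves $C_i,E_i,E_j'$
attached to some vertex. Every elliptic fibration has a fibre of type $\tD_7$ formed by
eight of the curves attached to some vertex.
\end{theorem}
\begin{proof}
For $x\in L$ put $n=x.F$, $c_i=x.C_i$, $m_i=x.E_i$ and $m_j'=x.E_j'$. Then
$$2n=2c_1+\sum m_i,\qquad n=c_3+2c_4+\sum m_j',\qquad x.F_l-x.F=n+c_2-m_l .$$
If $x$ is ample, at most one neighbour has $x.F_l\le x.F$. So there is no circuit, as one
sees at a vertex of the circuit where $x.F$ is largest.

The eight roots $F-E_i$, $F-E_j'$, $C_3$ are orthogonal to each other and to $F$ and $A$.
Therefore
\begin{align*}
x^2&=2n(x.A)+2n^2-\tfrac12\Big(\sum(n-m_i)^2+\sum(n-m_j')^2+c_3^2\Big)\\
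&=2nc_2+nc_3+\tfrac32n^2-\tfrac12\sum m_i^2-\tfrac12\Big(c_3^2+\sum m_j'^2\Big).
\end{align*}
Let $x$ be nef or a $(-2)$-curve. In a fixed connected component of the graph choose $F$ to
minimize $n$. Unless $x$ is one of the eleven curves, all of $c_i,m_i,m_j'$ are
non-negative, and $m_l\le n+c_2$ by minimality. So $\sum m_i^2\le2n(n+c_2)$ and
$c_3^2+\sum m_j'^2\le n^2$, whence
$$x^2\ge n(c_2+c_3).$$
This is impossible for a $(-2)$-curve. If $x$ is a quasi-elliptic class then $c_2+c_3=1$,
so $n=0$ and $x=F$. Thus the graph is connected. If $x$ is an elliptic class then $n>0$, all
$c_i$ vanish, and both estimates are equalities. So two of the $m_i$ and two of the $m_j'$
vanish, which gives the fibre $\tD_7$.
\end{proof}

\section{Fibrations up to automorphism}

Now let $X$ have any type, and fix a quasi-elliptic class $F$. Let
$\bar E_1,\dots,\bar E_8$ be the total transforms on $Y$ of the exceptional curves in Lemma
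\ref{conic}, and put $E_i=\rho^*\bar E_i$. The $E_i$ are orthogonal roots with $A.E_i=1$.
Each is supported in one fibre, and so is a root of $X$.

The class $A$ is also a root of $X$. Indeed, suppose that $0<D\le A$ and $D^2=-2$, and that
$D$ is not a single reduced curve. Some component $C$ has $D.C<0$, and $(D-C)^2<0$ forces
$D.C=-1$. So $s_CD=D-C$, and we conclude by induction.

Give $L/2L$ the quadratic form $q(x)=x^2/2$. Let $V$ be the subspace spanned by the $E_i$,
and put $V_0=V\cap A^\perp$. Then $V\subset V^\perp$, and $q(x)=A.x$ for $x\in V$.

\begin{lemma}\label{V}
$\dim V=4$ and $V\setminus V_0=\{E_1,\dots,E_8\}$. The pull-back of every Weil divisor on
$Y$ lies in $V^\perp$. Every quasi-elliptic class, and every $(-2)$-curve $C$ with $A.C=0$,
lies in $V^\perp\setminus V$.
\end{lemma}
\begin{proof}
Since $\bar E_i$ is Cartier, $E_i.\rho^*D=2\bar E_i.D$ is even. Quasi-elliptic classes are
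pull-backs by Proposition \ref{signs}(1), and so are the curves $C$, by Lemma \ref{tangent}.
Neither kind satisfies $q(x)=A.x$, so neither lies in $V$.

In particular $F\notin V$. So $V$ projects isomorphically onto the span of the roots $E_i-F$
of $\langle F,A\rangle^\perp\cong E_8$, which has dimension $4$ by Lemma \ref{eight}. The
$E_i$ are distinct modulo $2$, since $(E_i-E_j)/2$ has square $-1$.
\end{proof}

So $V^\perp/V$ is a non-degenerate plane over $\mathbb F_2$. We call its three non-zero
elements \emph{colours}. Two classes in $V^\perp\setminus V$ have different colours exactly
when their product is odd.

\begin{theorem}\label{three}
Quasi-elliptic fibrations of the same colour are conjugate under $\Aut X$. So there are at
most three orbits. There are two for the types $A_3,E_6,T_{2,4,5}$ and one for the types
$A_4,A_5,E_8,T_{2,3,7}$.
\end{theorem}
\begin{proof}
Let $Q$ be the set of $x\in V^\perp\setminus V$ with $A.x=1$. It contains the quasi-elliptic
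classes, and consists of one coset of $V_0$ for each colour. Applying
$s_A,s_{E_i},s_{E_j},s_A\in W_X$ in turn to $x\in Q$ gives
$$x\mapsto x+A\mapsto x+A+E_i\mapsto x+A+E_i+E_j\mapsto x+E_i+E_j .$$
So each coset lies in one $W_X$-orbit, and Proposition \ref{mod2}(2) applies.

If a component $C$ of $A$ has $A.C=0$, then $s_C$ preserves $Q$ and exchanges the two colours
other than that of $C$. For $A_3,E_6,T_{2,4,5}$ there is such a component, so there are at
most two orbits. There are at least two by Theorem \ref{A}(2). For $A_4,A_5,E_8,T_{2,3,7}$
there are two adjacent such components, and their reflexions permute the colours transitively.
\end{proof}

\begin{proposition}\label{classes}
Suppose that the type is not $A_4$, and let $S\subset L/2L$ be the set of classes of roots of
$G_0$. Every root of $G$ whose class is in $S$ is a root of $G_0$. The set $S$ has $0,1,2,3$
or $6$ elements, and $0,1$ or $3$ if $X$ is supersingular.
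\end{proposition}
\begin{proof}
A root $r$ of $G$ with class in $S$ is a root of $X$, by Proposition \ref{mod2}(3). After
moving it by $G_0$ and changing its sign, we may assume that it is a virtual root of $g\Sigma$
with $g\in\sG$. Since $s_r\in W_X$, the chamber $s_rgP$ is not nef. So $r$ is a curve, by Lemma
\ref{cross} and Theorem \ref{nef}.

Suppose that $S\ne\emptyset$. By Corollary \ref{general} we may choose $F$ to have a double
fibre of type $\III$. Then $S\subset V^\perp\setminus V$, and the colour of $F$ occurs in $S$.
By Lemma \ref{V}, an element of $S$ of this colour is the class of some $F-E_i$. This root is
then a root of $X$ orthogonal to $F$, so it is an integral combination of the components of one
fibre. That fibre contains $E_i$, since $(F-E_i).E_i\ne0$. So its components generate $F$, and
it is double.

This fibre is not starred. For if it were, it would have a component $C$ with $e_C=2$ and
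$\bar E_i.\bar C=\pm1$: take the neighbour of $C_0$ if the $i$-th blow-up is the first in the
fibre, and otherwise an earlier exceptional curve through its centre. Then $C$ lies in $A$ and
has odd product with $F-E_i$, whereas the roots of $G$ are orthogonal to $C$.

So the number of elements of $S$ with the colour of $F$ is at most the number of double fibres.
The sum of two elements of $S$ of different colours is in $S$. Hence, if a second colour occurs,
all three occur equally often.
\end{proof}

It remains to show that three orbits occur. By Theorem \ref{moduli} and Corollary \ref{general},
a general classical surface of type $A_1$ satisfies the hypotheses of the next result.

\begin{proposition}\label{sharp}
Let $X$ be classical of type $A_1$, with no extraneous curves. Suppose that it has an equation
(\ref{form}) in which the zero $t_1$ of $a_1$ is not $0$ or $\infty$. Then $X$ has exactly three
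quasi-elliptic fibrations up to automorphism.
\end{proposition}
\begin{proof}
By Theorem \ref{nef} the classes $F$, $F+r_0$ and $F+r_0+E_1^*$ are quasi-elliptic. Their
pairwise products are $1$, so all three colours occur. Hence the Weil divisors on $Y$ have image
$V^\perp$ in $L/2L$, and $\Pic Y$ has image $V$. So $V$ does not depend on $F$, and $\Aut X$ acts
on the colours. We must show that it acts trivially.

Near the point of $R=A$ over $t_1$, the functions $\xi=1/x$ and $\zeta=y/x^2$ are local
coordinates. On $R$ we have $\xi=0$ and $t=\zeta^2$. Differentiating (\ref{form}) shows that $dt$
is a unit times $\xi^2(a_1\,d\zeta+ta_2\,d\xi)$. As $a_2(t_1)\ne0$, the foliation is non-singular
at this point, and $\sF|_R\to N_{R/X}$ has a double zero there. These bundles have degrees $-4$
and $-2$, so there is no other zero. Thus $\bar R$ lies in the smooth locus of $Y$ and $e_R=2$. By
(\ref{numbers}), $\bar R$ has arithmetic genus $1$. It is homeomorphic to $R$, so it is cuspidal.

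Let $N$ be the group of Weil divisor classes on $Y$ of degree $0$ on $\bar R$, and let
$\lambda:N\to\Pic^0\bar R\cong\mathbb G_a$ be the restriction. For $v\in\Pic X$ let
$\Nm v\in\Pic Y$ be the pull-back of the Frobenius twist $v^{(1)}$ along $Y\to X^{(1)}$, so that
$\rho^*\Nm v=2v$. If $v.R=0$ then $v|_R$ is trivial, and so $\lambda(\Nm v)=0$. We make two claims.

(a) \emph{$\lambda(N\cap\Pic Y)$ has order $8$.} The group $\Pic Y$ embeds in $L$. So by Lemma
\ref{V} each $D\in N\cap\Pic Y$ equals $\bar E_1-\bar E_i+\Nm v$ for some $i$, with $v.R=0$. The
curves $\bar E_i$ meet $\bar R$ in eight distinct smooth points, which proves (a).

(b) \emph{If $D\in N$ and $\rho^*D\notin V$ then $\lambda(D)\ne0$.} We may take $F$ to have the
colour of $\rho^*D$. By Lemma \ref{V}, $D$ is numerically equivalent to $\Theta-\bar E_i+\Nm v$
with $v.R=0$, where $2\Theta$ is either of the double fibres of $h$. The numerically trivial Weil
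classes form the quotient by $4A_1$ of its saturation in the Picard lattice of the minimal
resolution of $Y$. That saturation is orthogonal to $K$, hence even, so the quotient has order at
most $2$. The two choices of $\Theta$ differ by a non-zero class, since their pull-backs differ by
$K_X$. So for one choice we have a linear equivalence. The double fibres are irreducible, by
Corollary \ref{general}. So $\Theta$ and $\bar E_i$ meet $\bar R$ in distinct smooth points, which
proves (b).

An automorphism $\sigma$ of $X$ acts on $Y$ and preserves $\bar R$. It acts on $\Pic^0\bar R$ by a
scalar, which is a seventh root of unity by (a). So $\lambda(\sigma^7D-D)=0$ for all $D\in N$.
Since $N$ maps onto $V^\perp/V$, (b) shows that $\sigma^7$ fixes the three colours. As $7$ is prime
to $6$, so does $\sigma$.
\end{proof}

\begin{thebibliography}{KKM}

\bibitem[AD]{AD} D. Allcock and I. Dolgachev, \emph{The tetrahedron and automorphisms of Enriques
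and Coble surfaces of Hessian type}, arXiv:1809.07819.

\bibitem[BP]{BP} W. Barth and C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math.
\textbf{73} (1983).

\bibitem[BG]{BG} S. Brandhorst and V. Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques
surfaces}, arXiv:2408.00306.

\bibitem[BMS]{BMS} S. Brandhorst, G. Martin and T. Schnieders, \emph{The cone conjecture for
Enriques surfaces in any characteristic}, arXiv:2604.05827.

\bibitem[CD]{CD} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.

\bibitem[ESB]{ESB} T. Ekedahl and N. I. Shepherd-Barron, \emph{On exceptional Enriques surfaces},
arXiv:math/0405510.

\bibitem[KKM]{KKM} T. Katsura, S. Kond\=o and G. Martin, \emph{Classification of Enriques surfaces
with finite automorphism group in characteristic 2}, arXiv:1703.09609.

\bibitem[KS]{KS} T. Katsura and M. Sch\"utt, \emph{Normal forms for quasi-elliptic Enriques
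surfaces and applications}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 8.

\bibitem[MO]{MO} S. Mukai and H. Ohashi, \emph{The automorphism groups of Enriques surfaces covered
by symmetric quartic surfaces}, arXiv:1507.00682.

\bibitem[RS]{RS} A. N. Rudakov and I. R. Shafarevich, \emph{Inseparable morphisms of algebraic
surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976).

\bibitem[Sa]{Sa} P. Salomonsson, \emph{Equations for some very special Enriques surfaces in
characteristic two}, arXiv:math/0309210.

\bibitem[Ta]{Ta} H. Tanaka, \emph{Minimal models and abundance for positive characteristic log
surfaces}, Nagoya Math. J. \textbf{216} (2014).

\bibitem[Vi]{Vi} E. B. Vinberg, \emph{Some arithmetical discrete groups in Loba\v cevski\u\i\ spaces},
in: Discrete subgroups of Lie groups and applications to moduli, Oxford University Press, 1975.

\end{thebibliography}
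\end{document}
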